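\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\vp}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Pointwise Bounds and Blow-up for Systems of Semilinear Parabolic
Inequalities: the Critical Curve and General Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a priori bounds as $t\to0^+$ for nonnegative solutions of
\[
0\le u_t-\Delta u\le f(v),\qquad 0\le v_t-\Delta v\le g(u)
\qquad\text{in }\Omega\times(0,1),\quad \Omega\subset\R^n .
\]
For $f(s)=s^\lambda$ and $g(s)=s^\sigma$, Ghergu and Taliaferro decided
when such bounds exist, except on a critical curve. We show that they
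exist on this curve and find the optimal ones. We then give a necessary
and sufficient condition for the existence of bounds. It applies to all
continuous nondecreasing $f$ and $g$ if $n=1$, and to those of the form
$s^{\lambda+o(1)}$, $s^{\sigma+o(1)}$ if $n\ge2$. For a single inequality
we obtain a criterion with no growth hypothesis in every dimension. The
proofs use an endpoint estimate for nonlinear heat potentials.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^n$, $n\ge1$, be open and nonempty, and write
$H=\partial_t-\Delta$. This paper concerns the size, as $t\to0^+$, of
nonnegative $C^{2,1}$ solutions of
\begin{equation}\label{sys}
\begin{aligned}
0\le Hu&\le f(v)\\
0\le Hv&\le g(u)
\end{aligned}
\qquad\text{in }\Omega\times(0,1).
\end{equation}
Throughout, $f,g:[0,\infty)\to[0,\infty)$ are continuous, nondecreasing,
and positive on $(0,\infty)$. A continuous function
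$h:(0,1)\to(0,\infty)$ is a \emph{pointwise bound} for $u$ if
\[
\max_{x\in K}u(x,t)=O(h(t))\quad\text{as }t\to0^+
\]
for every solution and every compact $K\subset\Omega$. Pointwise bounds
for $v$ are defined in the same way.
\medskip

\noindent{\bf Question 1.} For which $f$ and $g$ do $u$ and $v$ have
pointwise bounds, and what are the best ones?

\begin{rem}\label{rem1}
Let $\Phi(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$ and $\Phi=0$ for
$t\le0$. We may assume $0\in\Omega$. The solution $u=v=\Phi$ shows that no
bound is better than $t^{-n/2}$. As in \cite{GT}, a component with this
bound is called \emph{heat bounded}.
\end{rem}

Taliaferro \cite{T1} showed that solutions of $0\le Hu\le u^p$ have a
pointwise bound exactly when $p\le(n+2)/n$. The closest work to ours is that
of Ghergu and Taliaferro \cite{GT}, who took $f(s)=s^\lambda$ and
$g(s)=s^\sigma$ with $0\le\sigma\le\lambda$. Put
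\[
\sigma_*(\lambda)=\frac2n+\frac{n+2}{n\lambda}.
\]
They proved that $u$ and $v$ are heat bounded if $\lambda\le(n+2)/n$. For
larger $\lambda$ they found the optimal bounds if $\sigma<\sigma_*(\lambda)$
and showed that there are none if $\sigma>\sigma_*(\lambda)$. They left open
the critical curve
\begin{equation}\label{curve}
\lambda>\frac{n+2}{n},\qquad \sigma=\sigma_*(\lambda),
\end{equation}
and we know of no later treatment of it. The elliptic form of Question 1 was
posed and studied in \cite{GTV}, and nonlocal parabolic inequalities are
considered in \cite{T2,T3}. A characterization of all nondecreasing
nonlinearities for a different problem, local solvability of $Hu=f(u)$ in
Lebesgue spaces, is given in \cite{LRSV}.

We settle the case \eqref{curve} as part of an answer to Question 1 for
general $f$ and $g$. Like \cite{GT}, we start from the representation formula
of \cite{T1}, which shows that $Hu$ and $Hv$ have small integrals near $t=0$.
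In place of Moser iteration, we estimate how much of these integrals is
used up each time $u$ or $v$ doubles. The estimate, which is proved in
Section \ref{sec3}, is precise enough to be summed over arbitrarily many
doublings. For the matching examples we place sources in a backward
paraboloid, an idea taken from the proof of \cite[Theorem 2.4]{GT}.

\section{Statement of results}\label{sec2}

All our upper bounds are proved for the weaker system
\begin{equation}\label{sys2}
0\le Hu\le f(v+t^{-n/2}),\qquad 0\le Hv\le g(u+t^{-n/2})
\qquad\text{in }\Omega\times(0,1),
\end{equation}
while all our examples are $C^\infty$ solutions of \eqref{sys} in
$\R^n\times(0,1)$. The letter $K$ denotes an arbitrary compact subset of
$\Omega$, and asymptotic statements in $t$ refer to $t\to0^+$.

The first theorem completes the answer to Question 1 for powers.

\begin{thm}\label{critical}
Let $f(s)=s^\lambda$ and $g(s)=s^\sigma$, where \eqref{curve} holds. Then
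every nonnegative $C^{2,1}$ solution of \eqref{sys2} satisfies
\[
\max_{x\in K}u(x,t)=o\Big(t^{-\frac{n^2\lambda}{2(n+2)}}\Big),\qquad
\max_{x\in K}v(x,t)=O(t^{-n/2}).
\]
\end{thm}

The next theorem shows that these bounds are optimal. It also shows that
bounds persist a little beyond the curve, in a range where neither
component is heat bounded. This never happens for pure powers.

\begin{thm}\label{logs}
Suppose \eqref{curve} holds, $\alpha,\beta\in\R$, and
$f(s)\asymp s^\lambda(\log s)^\alpha$, $g(s)\asymp s^\sigma(\log s)^\beta$
for large $s$. Let
\[
\nu=\frac{n(\alpha+\lambda\beta)}{2(\lambda+1)}.
\]
\begin{enumerate}
\item[(i)] If $\nu\le0$ then $v$ is heat bounded and
$\max_Ku(\cdot,t)=o\big(f(t^{-n/2})^{n/(n+2)}\big)$.
\item[(ii)] If $0<\nu\le1$ then
\[
\max_Ku(\cdot,t)\le t^{-\frac{n^2\lambda}{2(n+2)}}e^{o(|\log t|^\nu)},\qquad
\max_Kv(\cdot,t)\le t^{-n/2}e^{o(|\log t|^\nu)}.
\]
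\item[(iii)] If $\nu>1$ then neither $u$ nor $v$ has a pointwise bound.
\end{enumerate}
None of the three terms $o(\cdot)$ can be replaced by
$O(\varphi(t)\,\cdot)$ with a fixed positive function $\varphi(t)\to0$.
\end{thm}

To treat general nonlinearities, let $q=\infty$ if $n\le2$ and $q=n/(n-2)$ if
$n\ge3$. We write $\wedge$ and $\vee$ for minimum and maximum. For $a,b>0$
define
\begin{equation}\label{cost}
\gamma_g(a,b)=\big\|g(\ell\wedge a)\,\ell^{-2/n}\big\|_{L^q((b,\infty),\,d\ell/\ell)},
\qquad c_g(a,b)=\Big(\frac{b}{\gamma_g(a,b)}\Big)^{n/2},
\end{equation}
and define $\gamma_f$ and $c_f$ likewise. The number $c_g(a,b)$ measures the
heat needed to raise $v$ to the level $b$ while $u\le a$. Directly from
\eqref{cost},
\begin{equation}\label{simple}
c_g(a,b)\asymp(a\vee b)\Big(\frac b{g(a)}\Big)^{n/2}
\end{equation}
whenever $a\le b$, with constants depending only on $n$. The same relation
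holds for all large $a$ and $b$ if $g(s)\asymp s^\sigma(\log s)^\beta$ with
$\sigma>2/n$.

A \emph{path} is a finite or infinite sequence in $(0,\infty)^2$ in which each
point is obtained from the preceding one by doubling one coordinate. The
horizontal step $(a,b)\to(2a,b)$ costs $c_f(b,a)$, and the vertical step
$(a,b)\to(a,2b)$ costs $c_g(a,b)$. The cost of a path is the sum of the costs
of its steps. The decisive condition is
\begin{equation}\tag{E}\label{E}
\text{there is an infinite path from $(1,1)$ of finite cost.}
\end{equation}
We also set
\[
\kappa(s)=\inf\{c_f(b,a)+c_g(a,b):a\wedge b=s\}.
\]

\begin{thm}\label{criterion}
\begin{enumerate}
\item[(i)] If \eqref{E} holds then for every $\varphi:(0,1)\to(0,\infty)$
there is a solution of \eqref{sys} with
$\limsup_{t\to0^+}(u\wedge v)(0,t)/\varphi(t)=\infty$.
\item[(ii)] If \eqref{E} fails and
\begin{equation}\label{T}
\liminf_{s\to\infty}s\,\kappa(s)^{n-1}>0,
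\end{equation}
then $u$ and $v$ have pointwise bounds.
\item[(iii)] Suppose that $n=1$, or that $\log f(s)/\log s$ and
$\log g(s)/\log s$ have finite limits as $s\to\infty$. Then $u$ and $v$ have
pointwise bounds if and only if \eqref{E} fails.
\item[(iv)] If $f(2s)/f(s)$ and $g(2s)/g(s)$ are bounded for $s\ge1$, then
\eqref{E} fails if and only if $\int_1^\infty\kappa(s)\,ds/s=\infty$.
\end{enumerate}
\end{thm}

Paths also determine the best bounds. Let $U_\vp(s)$ and $V_\vp(s)$ be the
suprema of the first and second coordinates of the points which can be
reached from $(s,s)$ at cost at most $\vp$.

\begin{thm}\label{optimal}
\begin{enumerate}
\item[(i)] Suppose there is a constant $C$ such that
\begin{equation}\label{Tplus}
s(\kappa(s)\wedge1)^{n-1}\le C\ell(\kappa(\ell)\wedge1)^{n-1}
\quad\text{for all large $s$ and all }\ell\ge s.
\end{equation}
Then for every solution of \eqref{sys2} and every $K$ there are $A>0$ and
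$\vp(t)\to0$ such that, for small $t$,
\[
\max_Ku(\cdot,t)\le U_{\vp(t)}(At^{-n/2}),\qquad
\max_Kv(\cdot,t)\le V_{\vp(t)}(At^{-n/2}).
\]
\item[(ii)] Let $f$ and $g$ be arbitrary, $A>0$, $t_j\to0^+$, and
$s_j=At_j^{-n/2}$. Suppose there are paths from $(s_j,s_j)$ to $(a_j,b_j)$
whose costs tend to $0$. Then some solution of \eqref{sys} satisfies
$u(0,t_j)\ge a_j$ and $v(0,t_j)\ge b_j$ for infinitely many $j$.
\end{enumerate}
\end{thm}

Thus, under \eqref{Tplus}, $h$ is a pointwise bound for $u$ if and only if
$U_{\vp(t)}(At^{-n/2})=O(h(t))$ for all $A>0$ and all $\vp(t)\to0$, and
similarly for $v$. Both \eqref{T} and \eqref{Tplus} are automatic when $n=1$.

For a single inequality no side condition is needed.

\begin{thm}\label{scalar}
The nonnegative $C^{2,1}$ solutions of $0\le Hu\le f(u)$ in
$\Omega\times(0,1)$ have a pointwise bound if and only if
\[
\int_1^\infty\Big(\frac s{f(s)}\Big)^{n/2}ds=\infty
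\quad\text{and, if $n\ge2$,}\quad
f(s)=O\big(s^{\frac{n+1}{n-1}}\big)\ \text{ as }s\to\infty.
\]
\end{thm}

\begin{rem}
A function which alternates steep rises with sufficiently long constant
stretches satisfies the first of these conditions but not the second. For
$g=f$ the first condition says that \eqref{E} fails (see Section \ref{sec5}).
Hence \eqref{T} cannot be omitted from Theorem \ref{criterion}(ii) when
$n\ge2$. The existence of bounds remains undecided here only when $n\ge2$,
$f\ne g$, and \eqref{E} and \eqref{T} both fail.
\end{rem}

Finally we remove the upper bound on $Hu$. By \cite[Theorem 2.5]{GT}, $v$ is
then still heat bounded if $g(s)=s^\sigma$ with $\sigma<2/n$.

\begin{thm}\label{onesided}
Consider the nonnegative $C^{2,1}$ solutions of $0\le Hu$,
$0\le Hv\le g(u+t^{-n/2})$ in $\Omega\times(0,1)$. If
$g(s)s^{-2/n}\in L^q((1,\infty),ds/s)$ then $v$ is heat bounded. Otherwise
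$v$ has no pointwise bound. In particular, for $g(s)=s^{2/n}$, $v$ is heat
bounded if $n\le2$ and has no pointwise bound if $n\ge3$.
\end{thm}

Section \ref{sec3} contains the potential estimates and Section \ref{sec4}
the lemmas built on them. The theorems above are proved in
Section \ref{sec5}.

\section{An endpoint estimate for nonlinear heat potentials}\label{sec3}

We write $z=(x,t)$. In this section and the next, $C$ depends only on $n$
unless we say otherwise. The following theorem concerns a parabolic version
of the Havin--Maz'ya potential \cite{MH}. For powers greater than $2/n$, such
potentials were estimated in \cite[Theorem 3.1]{GT}.

\begin{thm}\label{nonlinear}
Let $0\le F\in L^1(\R^{n+1})$, $w=\Phi*F$, and $b>0$. If $\phi\ge0$ is
nondecreasing then, at every point,
\[
\Phi*\big(\phi(w)\one_{\{w>b\}}\big)\le
C\big\|\phi(\ell)\ell^{-2/n}\big\|_{L^q((b,\infty),\,d\ell/\ell)}\|F\|_1^{2/n}.
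\]
\end{thm}

We deduce it from a Lorentz space inequality. For a point $z$, let $\omega_z$
be the measure $\Phi(z-z')\,dz'$.

\begin{thm}\label{lorentz}
For $F$ and $w$ as above and every $z$,
\[
\int_0^\infty\omega_z(\{w>\ell\})^{n/2}\,d\ell\le C\|F\|_1.
\]
\end{thm}

\begin{proof}
We may take $z=0$ and assume that $F$ has positive integral over $\{t<0\}$.
Write $\omega=\omega_0$, and for $j\in\mathbb Z$ let
\[
S_j=\R^n\times(-2^{j+1},-2^j],\quad m_j=\int_{S_j}F,\quad
e_j=\sum_i2^{-|i-j|/20}m_i,\quad \ell_j=2^{-jn/2}e_j.
\]
Then $\omega(S_j)=2^j$, and the density of $\omega$ on $S_j$ is at most
$2^{-jn/2}$. On $S_j$,
\[
w\le\Phi*(F\one_{S_j\cup S_{j+1}})+C\sum_{i\ge j+2}2^{-in/2}m_i
\le\Phi*(F\one_{S_j\cup S_{j+1}})+C\ell_j.
\]
Let $r=1+\frac3{2n}$. Since
$\int_0^T\!\int_{\R^n}\Phi^r=CT^{1-n(r-1)/2}$, Minkowski's inequality gives
\[
\int_{S_j}w^r\,d\omega\le C2^j\ell_j^r.
\]
Now $\ell_{j+1}\le2^{-(n/2-1/20)}\ell_j$ and $r(n/2-1/20)>1$. So, by
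Chebyshev's inequality,
\[
\omega(\{w>\ell_j\})\le\sum_{i<j}2^i+C\sum_{i\ge j}2^i(\ell_i/\ell_j)^r\le C2^j.
\]
The intervals $[\ell_j,\ell_{j-1}]$ cover $(0,\infty)$. Hence the integral in
the theorem is at most
$C\sum_j2^{jn/2}\ell_{j-1}\le C\sum_je_j\le C\|F\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
Let $b_i=2^ib$ and $x_i=b_i\,\omega_z(\{w>b_i\})^{n/2}$ for $i\ge0$. By
Theorem \ref{lorentz}, $\sum x_i\le C\|F\|_1$. The potential at $z$ is at most
\[
\sum_i\phi(b_{i+1})b_i^{-2/n}x_i^{2/n}
\le\big\|\big(\phi(b_{i+1})b_i^{-2/n}\big)_i\big\|_q
\Big(\sum_ix_i\Big)^{2/n}.
\]
This is H\"older's inequality if $n\ge3$, and follows from $2/n\ge1$ if
$n\le2$. Finally, $\phi(b_{i+1})b_i^{-2/n}$ is at most $C$ times the
$L^q(d\ell/\ell)$ norm of $\phi(\ell)\ell^{-2/n}$ on $(b_{i+1},b_{i+2})$.
\end{proof}

We also need a simple case of the Maria--Frostman principle.

\begin{lem}\label{trunc}
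Let $F\ge0$ be bounded with compact support, and let $\ell>0$. If
$\Phi*F\le\ell$ on a measurable set $E$, then $\Phi*(F\one_E)\le\ell$
everywhere.
\end{lem}

\begin{proof}
The function $w=\Phi*(F\one_E)$ is continuous and vanishes at infinity. The
bounded open set $\{w>\ell\}$ misses $E$, so $Hw=0$ there, and $w=\ell$ on its
boundary. By the maximum principle this set is empty.
\end{proof}

\section{Preliminary lemmas}\label{sec4}

Each statement in this section has a symmetric counterpart, in which the
roles of $u$ and $v$ are exchanged. We use these without comment. Points of
$(0,\infty)^2$ are compared coordinatewise, and
$P_r(x,t)=B_r(x)\times(t-r^2,t)$.

\begin{lem}\label{basic}
The function $c_g(a,b)$ is continuous and is nonincreasing in $a$. For $L\ge1$,
\begin{equation}\label{scale}
L^{n/2}c_g(a,b)\le c_g(a,Lb)\le L^{1+n/2}c_g(a,b).
\end{equation}
If $a'\le a$ then $\gamma_g(a',b)/\gamma_g(a,b)$ is nonincreasing in $b$.
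\end{lem}

\begin{proof}
The first assertion is clear. The substitution $\ell\mapsto L\ell$ gives
$L^{-2/n}\gamma_g(a,b)\le\gamma_g(a,Lb)\le\gamma_g(a,b)$, which is
\eqref{scale}. For the last assertion let $b<b'$ and
$\theta=\gamma_g(a',b')/\gamma_g(a,b')$. The quotient
$g(\ell\wedge a')/g(\ell\wedge a)$ is nonincreasing in $\ell$, so it is at
least $\theta$ on $(b,b')$. Hence $\gamma_g(a',b)\ge\theta\gamma_g(a,b)$.
\end{proof}

It follows that $\kappa(Ls)\le L^{1+n/2}\kappa(s)$ for $L\ge1$. Therefore
$\int_1^\infty\kappa(s)\,ds/s$ and $\sum_{l\ge0}\kappa(2^l)$ converge or
diverge together.

\begin{lem}\label{paths}
\begin{enumerate}
\item[(i)] If $s\le s'$ then $U_\vp(s)\le U_{C\vp}(s')$.
\item[(ii)] Along an infinite path of finite cost both coordinates tend to
$\infty$. If \eqref{E} holds, there are such paths from $(s,s)$ whose costs
tend to $0$ as $s\to\infty$. If \eqref{E} fails, then $U_\vp(s)$ and
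$V_\vp(s)$ are always finite.
\item[(iii)] Some point $\ge(2^ks,2^ks)$ can be reached from $(s,s)$ at cost
at most $C\sum_{0\le l<k}\kappa(2^ls)$. In particular,
$\sum_l\kappa(2^l)<\infty$ implies \eqref{E}.
\item[(iv)] Let $f$ and $g$ be as in Theorem \ref{criterion}(iv), and let
$s\ge1$. A path from $(s,s)$ to a point $\ge(2^ks,2^ks)$ costs at least
$c\sum_{0\le l<k}\kappa(2^ls)$, where $c=c(n,f,g)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two operations, whose properties follow from Lemma \ref{basic}.
\emph{Dilating} a path by $L\ge1$ multiplies the cost of each step by at most
$L^{1+n/2}$. To \emph{raise} a path starting at $(a,b)$ to $p=(2^ia,2^jb)$,
where $i,j\ge0$, replace each of its points by the coordinatewise maximum
with $p$ and delete repetitions. Each step then either disappears or costs no
more than before.

(i) Dilate by the $L\in[1,2)$ for which $s'/(Ls)$ is a power of $2$, and raise
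to $(s',s')$.

(ii) If one coordinate stayed bounded, the costs of the steps would tend to
$\infty$ by \eqref{scale}. If \eqref{E} holds, move the path in \eqref{E} to
$(s,s)$ as in (i); every fixed step disappears when $s$ is large. If
$U_\vp(s)$ or $V_\vp(s)$ is infinite, K\"onig's lemma gives an infinite path
from $(s,s)$ of cost at most $\vp$. Move it as in (i) to a point $(2^k,2^k)$,
$k\ge0$, and prefix finitely many steps. This gives \eqref{E}.

(iii) Let $\ell=2^ls$. Choose $(a,b)$ with $a\wedge b=\ell$ and
$c_f(b,a)+c_g(a,b)\le2\kappa(\ell)$; say $b=\ell$. From $(\ell,\ell)$, move
horizontally until the first coordinate exceeds $a$, and then make one
vertical step. This reaches a point $\ge(2\ell,2\ell)$, and by \eqref{scale}
it costs at most $C\kappa(\ell)$. Join these paths by raising each one to the
end of its predecessor.

(iv) Let $s_l=2^ls$. For each $l<k$, one step increases the smaller coordinate
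from $s_l$ to $s_{l+1}$. Consider all such steps lying on one vertical line.
They start at points $(a,s_l)$, $l_0\le l\le J$, with $s_J<a$. Let $c'$ be the
cost of the horizontal step ending at $(a,s_{l_0})$, and let
$c''=c_g(a,s_J)$. For $0\le i\le J-l$,
\[
\kappa(s_l)\le c_f(s_l,2^{-i}a)+c_g(2^{-i}a,s_l)
\le C2^{-in/2}c'+M^i2^{-(J-l)n/2}c'',
\]
where $M=\sup_{\ell\ge1}(g(2\ell)/g(\ell))^{n/2}$. Take
$i=\lfloor\delta(J-l)\rfloor$, where $0<\delta\le1$ and $M^\delta<2^{n/2}$.
Then $\sum_{l_0\le l\le J}\kappa(s_l)\le C(n,g)(c'+c'')$. Sum over all
vertical lines, and treat horizontal lines in the same way.
\end{proof}

From now on $F$ and $G$ denote nonnegative bounded measurable functions with
compact support, and $\mu(E)=\int_E(F+G)$.

\begin{lem}\label{reduce}
Let $u,v\ge0$ be $C^{2,1}$ functions with $Hu,Hv\ge0$ in $\Omega\times(0,1)$.
For each $K$ there are $\rho_0,A>0$ and a positive function $\vp(t)\to0$ with
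the following property. For all small $t_0$ and all $x_0\in K$ there are $F$
and $G$ such that $\mu(\R^{n+1})\le\vp(t_0)$ and, in
$B_{\rho_0}(x_0)\times(t_0/2,t_0]$,
\[
F=Hu,\quad G=Hv,\quad u+t^{-n/2}\le At_0^{-n/2}+\Phi*F,\quad
v+t^{-n/2}\le At_0^{-n/2}+\Phi*G.
\]
\end{lem}

\begin{proof}
We use the following consequence of \cite[Lemma 2.1]{T1}; see also
\cite[Lemma 4.1 and Remark 4.1]{GT}. Suppose $u\ge0$ and $Hu\ge0$ in
$B_{4r}(y)\times(0,3r^2)$, and let $W=B_{2r}(y)\times(0,2r^2)$. Then
$Hu\in L^1(W)$, and for some constant $A'$,
\[
u\le A't^{-n/2}+\Phi*(\one_WHu)\quad\text{in }B_{r/2}(y)\times(0,r^2/2).
\]
Cover $K$ by finitely many such balls $B_{r/2}(y)$, and choose $\rho_0$ so that
each $B_{\rho_0}(x_0)$ lies in one of them. Let $F$ and $G$ be the restrictions
of $Hu$ and $Hv$ to the corresponding set $B_{2r}(y)\times(t_0/4,t_0]$. For
$t>t_0/2$, the sources before time $t_0/4$ contribute $O(t_0^{-n/2})$.
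\end{proof}

In the next three lemmas $s>0$ is a constant and
\begin{equation}\label{uv}
u=s+\Phi*F,\qquad v=s+\Phi*G.
\end{equation}
For $a,b,\ell>0$ put
\[
\theta_{a,b}(\ell)=\frac{\gamma_g(4\ell\wedge a,b)}{\gamma_g(a,b)}\le1.
\]

\begin{lem}\label{step}
Let $z=(x,t)$ and $e>0$, and let $D\subset D'\subset\R^n\times(-\infty,t)$ be
measurable. Suppose that
\begin{equation}\label{local}
v(z)\le e+\Phi*(G\one_D)(z),\qquad
G\le g(u)\ \text{ and }\ u\le e+\Phi*(F\one_{D'})\ \text{ in }D.
\end{equation}
If $u\le a$ in $D'$ and $v(z)\ge b\ge8e$, then
\[
c_g(a,b)\le C_1\Big(\int_{D\cap\{v>b/8\}}G+\int_{D'}\theta_{a,b}(u)^{n/4}F\Big)
\le C_1\mu(D'),
\]
where $C_1=C_1(n)$.
\end{lem}

\begin{proof}
Call the two integrals $X$ and $Y$, and let $\gamma=\gamma_g(a,b)$. By
Lemma \ref{trunc}, $\int_{\{v\le b/8\}}G\,d\omega_z\le b/8$. Hence
\[
\int_{D\cap\{v>b/8\}}G\,d\omega_z\ge3b/4.
\]
In particular $X>0$. Let $T=(8X/b)^{2/n}$. The times before $t-T$ contribute at
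most $T^{-n/2}X=b/8$ to this integral. The later points at which $u\le b$
contribute at most $Tg(a\wedge b)\le C\gamma X^{2/n}$. Thus
\begin{equation}\label{s1}
b/2\le C\gamma X^{2/n}+\int_{D\cap\{u>b\}}g(u)\,d\omega_z.
\end{equation}

For $p=0,1,\dots$ let $E_p$ be the part of $D\cap\{u>b\}$ on which
$2^{-p-1}\gamma<\gamma_g(u,b)\le2^{-p}\gamma$. Suppose $E_p\ne\emptyset$. Let
$\ell_-$ and $\ell_+$ be the infimum and supremum of $u$ on $E_p$, and let
$F_p=F\one_{D'\cap\{u>\ell_-/4\}}$. By \eqref{local} and Lemma \ref{trunc},
\[
u\le e+\ell_-/4+\Phi*F_p\le u/2+\Phi*F_p\quad\text{on }E_p.
\]
So $w=\Phi*(2F_p)$ satisfies $w>b$ and $g(u)\le g(w\wedge\ell_+)$ on $E_p$.
Where $F_p\ne0$ we have $\theta_{a,b}(u)\ge2^{-p-1}$, so that
$\|F_p\|_1\le2^{(p+1)n/4}Y$. Theorem \ref{nonlinear} now gives
\[
\int_{E_p}g(u)\,d\omega_z\le C\gamma_g(\ell_+,b)\|F_p\|_1^{2/n}
\le C2^{-p/2}\gamma Y^{2/n}.
\]
Summing over $p$ and using \eqref{s1}, we get $b\le C\gamma(X+Y)^{2/n}$.
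\end{proof}

If also $v\le b$ in $D$, then Lemma \ref{step} yields
$c_g(a,b)\le C_1M_g(a,b)$, where
\[
M_g(a,b)=\int_{\{b/8<v\le b\}}G+\int_{\{u\le a\}}\theta_{a,b}(u)^{n/4}F.
\]
Define $M_f(b,a)$ symmetrically. The next lemma finds levels at which this
inequality and its counterpart both fail.

\begin{lem}\label{trap}
Let $m(\ell)$ be a positive multiple of $\ell^{-1/(n-1)}$ if $n\ge2$, and let
$m=0$ if $n=1$. Suppose $\mu(\R^{n+1})\le\vp$, $s_1>0$, and $m(s_1)\le\vp$.
Then either $U_{C\vp}(s_1)=V_{C\vp}(s_1)=\infty$, or there are numbers
$a\in[s_1,U_{C\vp}(s_1)]$ and $b\in[s_1,V_{C\vp}(s_1)]$ such that
\begin{equation}\label{trapeq}
c_g(a,b)>C_1M_g(a,b)+4m(a\wedge b),\qquad
c_f(b,a)>C_1M_f(b,a)+4m(a\wedge b).
\end{equation}
\end{lem}

\begin{proof}
Build a path from $(s_1,s_1)$ as follows. Step vertically if the first
inequality in \eqref{trapeq} fails. Step horizontally if only the second
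fails. Stop if both hold. By Lemma \ref{paths}(ii) and symmetry, it suffices to
show that the vertical steps of any finite part of this path cost at most
$C\vp$ in total.

Let these steps start at $(a_j,b_j)$, $0\le j\le J$, so that $b_j=2^js_1$.
Write $c_j$, $\gamma_j$, $\theta_j$ for $c_g(a_j,b_j)$, $\gamma_g(a_j,b_j)$,
$\theta_{a_j,b_j}$. Let $S$ consist of $J$ and of those $j<J$ with
$\gamma_{j+1}\ge\sqrt2\,\gamma_j$. If $j\notin S$ then
$c_{j+1}\ge2^{n/4}c_j$. Therefore
\begin{equation}\label{t1}
\sum_jc_j\le C\sum_{j\in S}c_j
\le C\sum_{j\in S}\big(M_g(a_j,b_j)+m(a_j\wedge b_j)\big).
\end{equation}

If $j\in S$ and $j<J$ then $a_{j+1}\ge2a_j$, because $\gamma_g$ is
nonincreasing in its second argument. Hence
$\sum_Sm(a_j\wedge b_j)\le C\vp$. Next, each point lies in at most three of the
sets $\{b_j/8<v\le b_j\}$. Finally, fix $\ell>0$. At most two $j\in S$ satisfy
$\ell\le a_j<4\ell$. If $a_j\ge4\ell$ and $j<J$, then
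$\theta_{j+1}(\ell)\le\theta_j(\ell)$ by Lemma \ref{basic}, and
$\theta_{j+1}(\ell)\le\theta_j(\ell)/\sqrt2$ if moreover $j\in S$. Thus
\[
\sum_{j\in S,\ a_j\ge\ell}\theta_j(\ell)^{n/4}\le C.
\]
It follows that $\sum_SM_g(a_j,b_j)\le C\vp$, and \eqref{t1} completes the
proof.
\end{proof}

The following lemma is our basic upper bound. Since no boundary values are
prescribed, its proof must also prevent large values from entering through
the boundary of the cylinder.

\begin{lem}\label{main}
There is $C_0=C_0(n)\ge1$ with the following property. Let $z_0=(x_0,t_0)$,
$0<\tau\le\rho^2$, $\vp>0$, and $\mu(\R^{n+1})\le\vp$. Suppose the functions
\eqref{uv} satisfy $F\le f(v)$ and $G\le g(u)$ in
$B_\rho(x_0)\times(t_0-\tau,t_0)$. Suppose also that $s\ge\vp(\rho/\tau)^n$ and,
if $n\ge2$, that
\begin{equation}\label{nondeg}
\ell\kappa(\ell)^{n-1}\ge C_0(\vp/\rho)^n\quad\text{for all }\ell\ge s.
\end{equation}
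Then $u(z_0)\le U_{C_0\vp}(C_0s)$ and $v(z_0)\le V_{C_0\vp}(C_0s)$.
\end{lem}

\begin{proof}
Take $x_0=0$. We shall apply Lemma \ref{trap} with $s_1=Cs$. By
Lemma \ref{paths}(i), it is enough to show that $u(z_0)<a$ and $v(z_0)<b$
whenever $a,b\ge s_1$ satisfy \eqref{trapeq}.
\medskip

\noindent{\bf Case I.} Suppose $n=1$. Then $s\ge\vp/\sqrt\tau\ge\vp/\rho$. Let
$w=\Phi*(F+G)$. We have
\[
\int_{t_0-\tau}^{t_0}\sup_xw(x,t)\,dt\le\vp\sqrt\tau,\qquad
\int_\R w(x,t_0)\,dx\le\vp.
\]
So there are $T\in(t_0-\tau,t_0)$ and $y\in(\rho/3,2\rho/3)$ with
$w(\cdot,T)\le s$ and $w(y,t_0)\le3s$.

Let $X_r$ be Brownian motion with generator $\partial_x^2$, started at $y$. It
stays in $(0,\rho)$ for $0\le r\le\rho^2$ with probability at least some
absolute constant $p>0$. The process $w(X_r,t_0-r)$ is a continuous
nonnegative supermartingale. By the maximal inequality it exceeds $6s/p$ with
probability at most $p/2$. Hence $w\le Cs$ along some continuous curve
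$x=\xi_+(t)\in(0,\rho)$, $T\le t\le t_0$. Likewise $w\le Cs$ along a curve
$x=\xi_-(t)\in(-\rho,0)$.

Let $Q=\{\xi_-(t)<x<\xi_+(t),\ T<t\le t_0\}$. For some $e=Cs$ we have
$u,v\le e$ on the parabolic boundary of $Q$. By the maximum principle,
\eqref{local} and its counterpart hold at every $z\in Q$, with $D=D'$ the part
of $Q$ strictly earlier than $z$. Take $s_1=8e$. An earliest point of
$\overline Q$ at which $u\ge a$ or $v\ge b$ would contradict
Lemma \ref{step} and \eqref{trapeq}. So there is no such point.
\medskip

\noindent{\bf Case II.} Suppose $n\ge2$.

\emph{Step 1: choice of a cylinder.} Apply the weak $(1,1)$ maximal
inequality on $\R$ to the images of $\mu$ under $|x|$ and $t$. We obtain
$R\in(\rho/2,\rho)$ and $T\in(t_0-\tau,t_0-\tau/2)$ such that, for all $r>0$,
\[
\mu(\{||x|-R|\le r\})\le C\vp r/\rho,\qquad
\mu(\{|t-T|\le r^2\})\le C\vp r^2/\tau.
\]
Let $Q=B_R(0)\times(T,t_0]$, $d(z)=(R-|x|)\wedge\sqrt{t-T}$, and
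$r_0=\tau/\rho\le\rho$. For $z\in Q$ we then have
\begin{equation}\label{growth}
\mu(P_r(z))\le\eta r\quad\text{if }d(z)\le r\le r_0,
\qquad\text{where }\eta=C\vp/\rho.
\end{equation}

Put $D(z)=P_{d(z)/20}(z)$, $D'(z)=P_{d(z)/10}(z)$, and
$N(z)=P_{d(z)/2}(z)\subset Q$. Since $\Phi(x,t)\le C(|x|\vee\sqrt{|t|})^{-n}$,
the sources outside $D(z)$ contribute at $z$, and those outside $D'(z)$
contribute in $D(z)$, at most
\[
C\sum_{k\ge0}(2^kd(z))^{-n}\mu(P_{2^kd(z)}(z))
\le C\big(\eta d(z)^{1-n}+\vp r_0^{-n}\big).
\]
As $\vp r_0^{-n}\le s$, condition \eqref{local} and its counterpart hold at $z$
with
\[
e=e(z)=C_2\big(s+\eta d(z)^{1-n}\big),\qquad C_2=C_2(n).
\]
Let $L=2^{n-1}$ and $\psi(z)=16LC_2\eta d(z)^{1-n}$. The function $d$ is
$1$-Lipschitz for the parabolic distance, so
\begin{equation}\label{compare}
\psi(z)/L\le\psi(z')\le L\psi(z),\qquad 8e(z')\le8C_2s+\psi(z)/2
\qquad\text{for }z'\in N(z)\cup\{z\}.
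\end{equation}

\emph{Step 2: barriers.} Let
$m(\ell)=2C_1\eta(16LC_2\eta/\ell)^{1/(n-1)}$, so that
$m(\psi(z))=2C_1\eta d(z)$. We have $m(s)\le C\vp$ and $\eta r_0^{1-n}\le Cs$.
Hence we can choose $s_1=Cs$ so that $m(s_1)\le\vp$,
$s_1/L^2\ge(1+16C_2)s$, and $\psi<s_1/L^2$ wherever $d\ge r_0/2$. Let
$a,b\ge s_1$ satisfy \eqref{trapeq}, and put $\ell_0=(a\wedge b)/L^2$.

If $C_0$ is large, then \eqref{nondeg} gives
\begin{equation}\label{kbig}
\kappa(\ell)\ge2m(\ell),\qquad \kappa(L^3\ell)\ge2L^{3(1+n/2)}m(\ell)
\qquad\text{for }\ell\ge\ell_0.
\end{equation}
For $\ell\ge\ell_0$ define the continuous functions
\[
\bar a(\ell)=\min\{a'\ge\ell:c_f(\ell,a')\ge m(\ell)\},\qquad
\bar b(\ell)=\min\{b'\ge\ell:c_g(\ell,b')\ge m(\ell)\}.
\]
They have the following properties.
\begin{enumerate}
\item[(a)] $\bar a(\ell)\wedge\bar b(\ell)=\ell$. This follows from the first
inequality in \eqref{kbig}.
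\item[(b)] $\ell\bar a(\ell)$ and $\ell\bar b(\ell)$ are nondecreasing. This
follows from Lemma \ref{basic}, since $n/2\ge1/(n-1)$.
\item[(c)] $\bar a(\ell)\le a$ and $\bar b(\ell)\le b$ if
$\ell_0\le\ell\le L^2\ell_0$. Indeed,
$c_f(\ell,a)\ge c_f(b,a)>4m(a\wedge b)=m(\ell_0)\ge m(\ell)$.
\end{enumerate}

\emph{Step 3.} We claim that if $\ell=\psi(z)\ge\ell_0$, and one of the
functions $u,v$ is at most $\Lambda=L^3\ell$ throughout $N(z)$, then
$u(z)<\bar a(\ell)$ and $v(z)<\bar b(\ell)$.

Let $N_0=\{z\}$ and $N_{i+1}=N_i\cup\bigcup_{z'\in N_i}D'(z')$. Then
$D'(z')\subset N(z)$ for $z'\in N_2$. Since $d(z)\le r_0$, \eqref{growth} gives
$C_1\mu(N(z))<m(\ell)$. By \eqref{compare}, $8e\le\ell$ on $N_2$. So for
$z'\in N_2$, Lemma \ref{step} gives the rule
\[
u\le a'\text{ in }D'(z'),\quad b'\ge\ell,\quad c_g(a',b')\ge m(\ell)
\qquad\Longrightarrow\qquad v(z')<b',
\]
together with its counterpart.

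By symmetry assume $v\le\Lambda$ in $N(z)$, and put $k=\kappa(\Lambda)/2$.
Suppose first that $c_f(\Lambda,\Lambda)\ge k$. Then
$c_f(\Lambda,\ell)\ge m(\ell)$ by \eqref{scale} and \eqref{kbig}. The rule
gives $u<\ell$ on $N_1$, and then $v(z)<\bar b(\ell)$.

Otherwise choose $a'>\Lambda$ with $c_f(\Lambda,a')=k\ge m(\ell)$. By the
definition of $\kappa$ we have $c_g(a',\Lambda)\ge k$, and so
$c_g(a',\ell)\ge m(\ell)$. The rule gives in turn $u<a'$ on $N_2$, $v<\ell$ on
$N_1$, and $u(z)<\bar a(\ell)$. This proves the claim.

\emph{Step 4.} We show that in $Q$,
\begin{equation}\label{goal}
u<a,\ v<b\ \text{ where }\psi\le\ell_0;\qquad
u<\bar a(\psi),\ v<\bar b(\psi)\ \text{ where }\psi\ge\ell_0.
\end{equation}
Since $u$ and $v$ are bounded and $\psi\to\infty$ as $d\to0$, the set where
\eqref{goal} fails is compact. Suppose it has an earliest point $z$, and let
$\ell=\psi(z)$. Then \eqref{goal} holds in $N(z)$.

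Suppose $\ell\le L\ell_0$. By \eqref{compare} and (c), $u\le a$ and $v\le b$ in
$N(z)$. If $\ell\le\ell_0$ then $8e(z)\le\ell_0\le a\wedge b$, and
Lemma \ref{step} and \eqref{trapeq} give $u(z)<a$ and $v(z)<b$. If
$\ell\ge\ell_0$ then Step 3 applies, because $a\wedge b\le L^2\ell$.

Suppose $\ell>L\ell_0$. By (a) we may assume $\bar b(L\ell)=L\ell$. By (b) and
\eqref{compare}, $v\le\bar b(\psi)\le L^3\ell$ in $N(z)$, and Step 3 applies
again.

In every case \eqref{goal} holds at $z$, a contradiction. Finally,
$d(z_0)\ge r_0/2$, so $\psi(z_0)<\ell_0$. Thus $u(z_0)<a$ and $v(z_0)<b$.
\end{proof}

Our last lemma shows that every path can be realized by heat potentials.

\begin{lem}\label{build}
Suppose a path from $(s,s)$ to $(a,b)$ costs at most $\vp>0$, and let
$r=C(\vp/s)^{1/n}$. There are nonnegative $F,G\in C_c^\infty(P_r(0))$ with
$\int(F+G)\le C\vp$ such that $u=2s+\Phi*F$ and $v=2s+\Phi*G$ satisfy
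\[
F\le f(v),\qquad G\le g(u),\qquad u(0,0)\ge a,\qquad v(0,0)\ge b.
\]
\end{lem}

\begin{proof}
Let $s_l=2^ls$. Stage $l$ of the path consists of the steps starting at points
whose larger coordinate is $s_l$. A step which doubles a largest coordinate
is called an \emph{exit step}; it is the last step of its stage.

We first assign durations. Consider a vertical step of stage $l$ from
$(a',b')$, with cost $c$. If it is an exit step, assign the number
$2b'/g(a')$ to the index $l$. By \eqref{simple},
$s_l(2b'/g(a'))^{n/2}\le Cc$. Otherwise $b'<a'=s_l$. Let
$I=\{i:b'<s_i\le a'\}$. Since $g$ is nondecreasing,
\[
\gamma_g(a',b')\le C\big\|\big(g(s_i)s_i^{-2/n}\big)_{i\in I}\big\|_q.
\]
By the case of equality in H\"older's inequality (a single index suffices if
$n\le2$), we can assign numbers $\vartheta_i\ge0$ to the indices $i\in I$ so
that
\[
\sum_{i\in I}\vartheta_ig(s_i)\ge2b',\qquad
\sum_{i\in I}s_i\vartheta_i^{n/2}\le Cc.
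\]
Do the same for horizontal steps. Let $\tau_l$ be the largest number assigned
to $l$, increased slightly if necessary to make it positive. Then
$\sum_ls_l\tau_l^{n/2}\le C\vp$.

Starting from $(X,Y)=(s,s)$, perform for each stage $l=0,1,\dots$ two rounds of
the replacement
\[
(X,Y)\longmapsto
\big(s_{l+1}\wedge(X+\tau_lf(Y)),\ s_{l+1}\wedge(Y+\tau_lg(X))\big).
\]
We claim that after the rounds for $l$, the pair $(X,Y)$ is at least the
endpoint of stage $l$. Assume this for the earlier stages, and consider a
vertical step from $(s_l,b')$ with $b'<s_l$. For $i\in I$, stage $i$ starts at
a point with first coordinate $s_i$, because the second coordinate is at most
$b'<s_i$. So $X\ge s_i$ when the rounds for $i$ begin. Since
$\sum_I\tau_ig(s_i)\ge2b'$ and $s_{i+1}\ge2b'$, we have $Y\ge2b'$ after the
first round for $l$. Horizontal steps are symmetric. Thus the first round
covers all steps of stage $l$ other than the exit step, and the second round
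covers the exit step. This proves the claim.

Let $\Pi=\{|x|^2\le-t\}$. As in the proof of \cite[Theorem 2.4]{GT}, there is
$c_0=c_0(n)>0$ such that
\[
\int_{|y|^2\le-t'}\Phi(x-y,t-t')\,dy\ge c_0
\qquad\text{for }(x,t)\in\Pi,\ t'<t.
\]
Indeed, the domain of integration contains a closed ball of radius
$\sqrt{t-t'}$ which contains $x$.

Give each round for $l$ a time interval of length $\tau_l/c_0$. Place these
intervals consecutively, the last one ending at $t=0$. On the part of $\Pi$
over such an interval, let $F_0$ and $G_0$ be the increments of $X$ and $Y$ in
that round, divided by $\tau_l$. Let $F_0=G_0=0$ elsewhere. From the end of any
round onward, $s+\Phi*F_0$ and $s+\Phi*G_0$ are, in $\Pi$, at least the values
$X$ and $Y$ produced by that round. Hence $F_0\le f(s+\Phi*G_0)$ and
$G_0\le g(s+\Phi*F_0)$, and the values at the origin are at least $a$ and $b$.

Let $T_l=(2/c_0)\sum_{i\ge l}\tau_i$. Then
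$T_l^{n/2}\le C\sum_{i\ge l}2^{(i-l)/2}\tau_i^{n/2}$, and so
\[
\int(F_0+G_0)\le C\sum_ls_lT_l^{n/2}\le C\sum_is_i\tau_i^{n/2}\le C\vp.
\]
In particular $T_0\le C(\vp/s)^{2/n}$. Finally, choose smooth compactly
supported functions $0\le F\le F_0$ and $0\le G\le G_0$ close to $F_0$ and $G_0$
in $L^1$. Since $F_0$ and $G_0$ are bounded, we can arrange that the potentials
change by less than $s$ everywhere.
\end{proof}

\section{Proofs}\label{sec5}

We prove the general theorems first and then deduce the others. Constants may
now depend on $f$ and $g$. Given a solution of \eqref{sys2}, let $\rho_0$, $A$,
$\vp=\vp(t_0)$, $F$, and $G$ be as in Lemma \ref{reduce}. For every
$s\ge At_0^{-n/2}$, the functions \eqref{uv} majorize the given solution in
$B_{\rho_0}(x_0)\times(t_0/2,t_0]$, and they satisfy $F\le f(v)$ and
$G\le g(u)$ there.

\begin{proof}[Proof of Theorem \ref{optimal}]
(i) Take $\tau=\rho^2=t_0/2$ and $s=At_0^{-n/2}$. For small $t_0$ we have
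$\rho\le\rho_0$ and $s\ge\vp\rho^{-n}$. If $n=1$, Lemma \ref{main} applies at
once.

If $n\ge2$, let $k$ be the least nonnegative integer such that the inequality
in \eqref{nondeg} holds for all $\ell\ge2^ks$, with $k=\infty$ if there is
none. For $0\le l<k$, \eqref{Tplus} gives
\[
2^ls\,(\kappa(2^ls)\wedge1)^{n-1}\le C(\vp/\rho)^n\le C\vp^{n-1}s.
\]
Thus $\kappa(2^ls)\le C\vp2^{-l/(n-1)}$ when $t_0$ is small. We use
Lemma \ref{paths}(iii) and dilate the resulting path by $C_0$. If $k=\infty$,
this gives $U_{C\vp}(C_0s)=V_{C\vp}(C_0s)=\infty$. If $k<\infty$, it shows that
a point $\ge(C_02^ks,C_02^ks)$ can be reached from $(C_0s,C_0s)$ at cost at most
$C\vp$. Applying Lemma \ref{main} with $2^ks$ in place of $s$, and raising paths
to that point, we get
\[
u(x_0,t_0)\le U_{C_0\vp}(C_02^ks)\le U_{C\vp}(C_0s).
\]
The same argument applies to $v$.

(ii) Let $\vp_j\to0$ be positive upper bounds for the costs. Let $F_j$ and $G_j$
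be the functions of Lemma \ref{build}, translated to $P_{r_j}(0,t_j)$. Here
$r_j^2=C(\vp_j/A)^{2/n}t_j$. After passing to a subsequence,
$\sum\vp_j<\infty$, $r_j^2<t_j/2$, and $t_{j+1}<t_j/4$. The cylinders are then
disjoint, and there is $M$, independent of $j$, with $M\Phi\ge2s_j$ on
$\overline{P_{r_j}(0,t_j)}$. The functions
\[
u=M\Phi+\sum_j\Phi*F_j,\qquad v=M\Phi+\sum_j\Phi*G_j
\]
are smooth for $t>0$ and have the required properties.
\end{proof}

Before continuing we compute $\kappa$ in the model cases. Suppose
\eqref{simple} holds for both $f$ and $g$ for all large arguments, and that
$a_*\ge s$ solves $a_*g(a_*)=sf(s)$. Then $c_f(s,a_*)\asymp c_g(a_*,s)$. Let
$a\wedge b=s$. If $a>a_*$ then $b=s$ and $c_f(b,a)\ge c_f(s,a_*)$. If
$a\le a_*$ then $c_g(a,b)\ge c_g(a_*,s)$. Hence, for large $s$,
\begin{equation}\label{kappa}
\kappa(s)\asymp a_*^{1+n/2}f(s)^{-n/2}.
\end{equation}
For $f(s)=s^\lambda$ and $g(s)=s^\sigma$ with $2/n<\sigma\le\lambda$, this reads
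\begin{equation}\label{kappapower}
\kappa(s)\asymp s^{\frac{n\lambda}{2(\sigma+1)}(\sigma_*(\lambda)-\sigma)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{criterion}]
Part (i) follows from Lemma \ref{paths}(ii) and Theorem \ref{optimal}(ii). Part
(iv) follows from Lemma \ref{paths}(ii)--(iv).

(ii) Apply Lemma \ref{main} with $\rho=\rho_0$, $\tau=t_0/2$, and
$s=t_0^{-n}$. Its hypotheses hold for small $t_0$, by \eqref{T} and because
$\vp(t_0)\to0$. So for small $t$,
\[
\max_Ku(\cdot,t)\le U_1(C_0t^{-n}),\qquad \max_Kv(\cdot,t)\le V_1(C_0t^{-n}).
\]
The right sides do not depend on the solution or on $K$. By
Lemma \ref{paths}(i) and (ii) they are locally bounded in $t$, so they have
continuous majorants.

(iii) It suffices to show that \eqref{E} or \eqref{T} holds. This is trivial if
$n=1$. Otherwise let the two limits be $\lambda$ and $\sigma$, where we may
assume $\sigma\le\lambda$. Note that $\kappa(s)$ depends only on the values of
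$f$ and $g$ on $[s,\infty)$, and does not increase when these values increase.

If $\lambda>(n+2)/n$ and $\sigma>\sigma_*(\lambda)$, compare with the powers
$\lambda-\delta$ and $\sigma-\delta$ for small $\delta>0$. By
\eqref{kappapower}, $\sum\kappa(2^l)<\infty$, so \eqref{E} holds. In the
remaining case let $\lambda'=\lambda\vee\frac{n+2}n$, so that
$\sigma\le\sigma_*(\lambda')\le\lambda'$. Compare with the powers
$\lambda'+\delta$ and $\sigma_*(\lambda')+\delta$. The exponent in
\eqref{kappapower} tends to $0$ with $\delta$, so \eqref{T} holds.
\end{proof}

\begin{proof}[Proof of Theorems \ref{critical} and \ref{logs}]
Theorem \ref{critical} is the case $\alpha=\beta=0$ of Theorem \ref{logs}(i).
In the setting of Theorem \ref{logs} we have
\[
a_*^{\sigma+1}\asymp s^{\lambda+1}(\log s)^{\alpha-\beta},\qquad
\frac{n+2}{\sigma+1}=\frac{n\lambda}{\lambda+1}.
\]
So \eqref{kappa} gives $\kappa(s)\asymp(\log s)^{-\nu}$. Part (iii) follows from
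Theorem \ref{criterion}(i) and (iv). Moreover \eqref{Tplus} holds. By
Theorem \ref{optimal}, it remains to estimate $U_\vp(s)$ and $V_\vp(s)$ for small
$\vp$ and large $s$.

Since $\sigma<(n+2)/n$, we have $c_g(\ell,\ell)\to\infty$ as $\ell\to\infty$.
Hence a path from $(s,s)$ of cost at most $\vp$ makes vertical steps only from
points with $a>b$. In particular it stays in $\{a\ge b\}$.

Suppose $\nu\le0$. A first vertical step, from $(a,s)$ with $a>s$, would give
$\kappa(s)\le Cc_f(s,a/2)+c_g(a,s)\le C\vp$, which is false. So the path is
horizontal, and by \eqref{simple},
\[
V_\vp(s)=s,\qquad U_\vp(s)\asymp s+\vp^{\frac2{n+2}}f(s)^{\frac n{n+2}}.
\]
Since $s=o(f(s)^{n/(n+2)})$, this proves (i). Its optimality follows by taking
$\vp^{2/(n+2)}=\sqrt{\varphi(t)}$ in Theorem \ref{optimal}(ii).

Suppose $0<\nu\le1$, and let the path end at $(a,b)$ with $b=2^ks$. By
Lemma \ref{paths}(iv), $\sum_{l<k}(l+\log s)^{-\nu}\le C\vp$. For small $\vp$
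this forces $k\le\log s$, and then $k\le C\vp(\log s)^\nu$. The last horizontal
step shows that $a\le s+Cf(b)^{n/(n+2)}$. This proves (ii).

For its optimality, let $s=t^{-n/2}$ and
$k=\lceil\sqrt{\varphi(t)}\,|\log t|^\nu+|\log t|^{\nu/2}\rceil$. By
Lemma \ref{paths}(iii), a point with $b\ge2^ks$ can be reached at cost $o(1)$.
By \eqref{simple} and \eqref{scale}, horizontal steps of total cost $o(1)$ then
lead to
\[
a\ge\frac{f(b)^{n/(n+2)}}{\log s}\ge2^ks^{\frac{n\lambda}{n+2}}(\log s)^{-C}.
\]
Now apply Theorem \ref{optimal}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
Take $g=f$. Then $c_f(s,s)\le\kappa(s)\le2c_f(s,s)$, so
$\kappa(s)\asymp s(s/f(s))^{n/2}$. For $n\ge2$, \eqref{T} therefore says that
$f(s)=O(s^{(n+1)/(n-1)})$. A step which increases the larger coordinate from
$2^l$ to $2^{l+1}$ costs at least $c_f(2^l,2^l)$. Together with
Lemma \ref{paths}(iii), this shows that \eqref{E} holds if and only if
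$\int_1^\infty(s/f(s))^{n/2}ds<\infty$.

Sufficiency now follows from Theorem \ref{criterion}(ii), applied to the pair
$(u,u)$. If the integral converges, apply Theorem \ref{criterion}(i) with both
nonlinearities equal to $f/2$. The resulting solution satisfies
$0\le H(u+v)\le f(u+v)$, so there is no pointwise bound.

It remains to treat the case where $n\ge2$ and $f(s)s^{-(n+1)/(n-1)}$ is
unbounded as $s\to\infty$. We construct thin peaks which travel in from far
away. Fix $\chi\in C_c^\infty(P_1(0))$ with $0\le\chi\le1$ and
$\chi\not\equiv0$, and a unit vector $e_1$. Let $c>0$ be the minimum of
$\Phi*\chi$ on $\overline{P_1(-e_1,2)}$. Given $\varphi:(0,1)\to(0,\infty)$, let
$t_j=2^{-j}$ for $j\ge1$. Choose $s_j\ge1\vee j\varphi(t_j)$ so that
\[
r_j=\Big(\frac{2^js_j}{cf(s_j)}\Big)^{1/2}
\quad\text{satisfies}\quad s_jr_j^{n-1}\le2^{-j}.
\]
Let $z_{jk}=(kr_je_1,\,t_j-2kr_j^2)$ for $0\le k\le k_j$, where $k_j$ is the
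first index for which the time coordinate is negative. Let $F_j$ be
$2^{-j}f(s_j)$ times the sum of the copies of $\chi$ rescaled to the disjoint
cylinders $P_{r_j}(z_{jk})$.

For $k<k_j$, the $(k+1)$st copy gives
\[
\Phi*F_j\ge c\,r_j^22^{-j}f(s_j)=s_j\quad\text{on }\overline{P_{r_j}(z_{jk})}.
\]
Each cylinder carries mass at most $Cs_jr_j^n$. For a unit ball $B$, at most
$C/r_j$ of them meet $B\times\R$. So $\int_{B\times\R}\sum_jF_j\le C$, uniformly
in $B$. Also $F_j$ vanishes unless $-3<t<t_j$. Hence $u=\sum_j\Phi*F_j$ is finite
and smooth for $t>0$. There it satisfies
\[
0\le Hu=\sum_jF_j\le\sum_j2^{-j}f(u)=f(u),
\]
and $u(0,t_j)\ge j\varphi(t_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onesided}]
Let $\Gamma$ be the norm of $g(s)s^{-2/n}$ in $L^q((1,\infty),ds/s)$. Suppose
$\Gamma<\infty$. Use Lemma \ref{reduce}, and consider the functions \eqref{uv}
with $s=At_0^{-n/2}$. For small $t_0$, condition \eqref{local} holds at
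$z=(x_0,t_0)$ with $D=P_{\sqrt{t_0/2}}(z)$, $D'=\R^n\times(-\infty,t_0)$, and
$e=2s$. For every $a$ we have
$c_g(a,16s)\ge(16s/\Gamma)^{n/2}>C_1\vp(t_0)$. Lemma \ref{step} with $a=\sup u$
now gives $v(z)<16s$.

Suppose $\Gamma=\infty$. Then $c_g(a,b)\to0$ as $a\to\infty$, for each $b$.
Choose $a_l\ge2^l$ with $c_g(a_l,2^l)\le2^{-l}$. Then choose $f$ growing so fast
that $c_f(2^l,a_l)\le2^{-l}$. For this pair $\sum\kappa(2^l)<\infty$, so
\eqref{E} holds. By Theorem \ref{criterion}(i), $v$ has no pointwise bound.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GT} M. Ghergu and S. D. Taliaferro, Pointwise bounds and blow-up for
systems of semilinear parabolic inequalities and nonlinear heat potential
estimates, \emph{J. Funct. Anal.} 272 (2017), no.~4; arXiv:1504.04841.
Statement numbers refer to the arXiv version.

\bibitem{GTV} M. Ghergu, S. D. Taliaferro and I. E. Verbitsky, Pointwise bounds
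and blow-up for systems of semilinear elliptic inequalities at an isolated
singularity via nonlinear potential estimates, arXiv:1402.0113.

\bibitem{LRSV} R. Laister, J. C. Robinson, M. Sierzega and A. Vidal-L\'opez, A
complete characterisation of local existence for semilinear heat equations in
Lebesgue spaces, arXiv:1407.2444.

\bibitem{MH} V. G. Maz'ya and V. P. Havin, Non-linear potential theory,
\emph{Russian Math. Surveys} 27 (1972).

\bibitem{T1} S. D. Taliaferro, Initial blow-up of solutions of semilinear
parabolic inequalities, \emph{J. Differential Equations} 250 (2011);
arXiv:0911.3816.

\bibitem{T2} S. D. Taliaferro, Initial pointwise bounds and blow-up for
parabolic Choquard--Pekar inequalities, arXiv:1710.00896.

\bibitem{T3} S. D. Taliaferro, Pointwise bounds and blow-up for systems of
nonlinear fractional parabolic inequalities, arXiv:1903.12485.

\end{thebibliography}

\end{document}
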